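# The Mézard–Montanari variational principle fails for ferromagnetic channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mézard and Montanari associated with every reversible channel on a regular tree a functional $\Sigma$, called the complexity. They conjectured in 2006 that the root can be reconstructed whenever some trial distribution has $\Sigma<0$, and they proved this for frustrated channels.

We disprove the conjecture. It fails for the ferromagnetic Potts channel with every number of states $q\ge2$, already on the binary tree and with a trial distribution supported on two points. We also show that the corresponding variational formula for the free energy is false in every assortative two-community sparse block model, which answers a question of Dominguez and Mourrat. Finally, we prove that the principle holds for all channels in the conjecture once the trial distribution is required to dominate its own belief propagation update in the convex order.

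## 1 Introduction

In the reconstruction problem a letter is broadcast from the root of a $k$-ary tree through independent copies of a noisy channel. The problem is *solvable* if distant generations retain a non-vanishing amount of information about that letter. Kesten and Stigum [8] showed that this happens when $k\lambda^2>1$, where $\lambda$ is the second eigenvalue of the channel in absolute value. For the $q$-state Potts channel their bound is sharp when $q=2$ [2], but not when $q\ge5$ [12, 16]. For $q=3$, and for the ferromagnetic channel with $q=4$, sharpness was proved at large degrees in [13, 16] and at all degrees in the recent preprints [14, 15].

Few general tools prove solvability below the Kesten–Stigum bound. Mézard and Montanari [11] proposed one that comes from spin glass theory. The fixed points of the distributional recursion for the posterior at the root are stationary points of an explicit functional $\Sigma$. Their Conjecture 1 asserts that a single trial distribution with $\Sigma<0$ certifies solvability. They proved it for *frustrated* channels, such as the antiferromagnetic Potts channel. To our knowledge it has remained open in general, and in particular for the ferromagnetic Potts channel.

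We show that the conjecture is false. For the ferromagnetic Potts channel it fails on an interval of noise levels in each of the following cases (Theorem 6):

- on the binary tree, for every $q\ge 2$;
- on every $k$-ary tree, for all sufficiently large $q$;
- on every $k$-ary tree, for $q=2,3,4$.

If the channel has non-trivial eigenvalues of both signs, $\Sigma$ takes negative values however noisy the channel is (Theorem 3). Our trial distributions are almost uninformative, apart from a rare spike in one direction. When the channel has a positive eigenvalue, such a spike lowers $\Sigma$ through an odd moment.

The same functional, with the opposite sign, appears in community detection. For disassortative block models the free energy is its supremum over all distributions [3, 4]. Dominguez and Mourrat [5] showed that this formula is invalid for a bipartite model with four communities, and they left the assortative two-community case open. We settle that case in Theorem 7. Every maximizer has finite support, while every non-trivial fixed point has infinite support. For unbalanced communities the formula therefore fails even at arbitrarily small signal strength.

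We also repair the principle. Bhatnagar and Maneva [1] call a distribution a *survey* of another if it is obtained by splitting each point into a convex combination of points from a finite set. They show that the recursion preserves this relation. We prove that negative complexity certifies solvability for any trial distribution that is a survey of its own update. For positive channels, such distributions come arbitrarily close to the lowest complexity of a fixed point (Theorem 11).

Section 2 states the conjecture. Section 3 constructs the trial distributions. Sections 4 and 5 treat the Potts model and the block model, and Section 6 proves the corrected principle.

## 2 Reconstruction and the complexity

Let $k\ge2$, and let $\pi$ be a symmetric, irreducible and aperiodic stochastic $q\times q$ matrix. The root of the $k$-ary tree receives a uniform letter. A child of a vertex with letter $a$ receives $b$ with probability $\pi_{ab}$. Reconstruction is solvable if the mutual information between the root and generation $\ell$ does not tend to $0$.

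Write $\langle u,v\rangle=\frac1q\sum_a u_av_a$, and multiply vectors coordinatewise. Let $J$ be the matrix with all entries $1/q$. The *non-trivial* eigenvalues of $\pi$ are those on $\mathbf 1^\perp$. We represent a probability vector by $q$ times itself, which is a point of the simplex
$$\mathcal M=\{y\in\mathbb R_+^q:\langle y,\mathbf 1\rangle=1\}.$$
A distribution on $\mathcal M$ is *consistent* if its mean is $\mathbf 1$. The *trivial* distribution is $\delta_{\mathbf 1}$.

For consistent $Q$, the belief propagation update $TQ$ is the consistent distribution defined by
$$\int F\,d(TQ)=\int Z\,F(Y/Z)\prod_{i=1}^kQ(dy_i),\qquad Y=\prod_{i=1}^k\pi y_i,\quad Z=\langle Y,\mathbf 1\rangle. \tag{1}$$
The integrand is taken to be $0$ when $Z=0$. The map $T$ is weakly continuous. By [11, Proposition 1], reconstruction is solvable if and only if $T$ has a non-trivial fixed point.

Let $\Lambda(z)=z\log z$, and define
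$$B(\alpha,\beta)=\iint\Lambda(\langle y,\pi y'\rangle)\,\alpha(dy)\beta(dy'),\qquad V(Q)=\int\Lambda\Big(\Big\langle\prod_{i=1}^{k+1}\pi y_i,\mathbf 1\Big\rangle\Big)\prod_{i=1}^{k+1}Q(dy_i).$$
In this notation the complexity of [11, (20)–(22)] is
$$\Sigma(Q)=\tfrac{k+1}2B(Q,Q)-V(Q).$$
It is continuous in $Q$ and in $\pi$, and $\Sigma(\delta_{\mathbf 1})=0$.

**Conjecture 1** (Mézard and Montanari [11])**.** *If $\Sigma(Q)<0$ for some consistent $Q$, then reconstruction is solvable.*

The frustrated case, proved in [11, Proposition 3], is the case in which all non-trivial eigenvalues are negative.

Throughout we use the function
$$f(u)=(1+u)\log(1+u)-u=u^2\int_0^1\frac{1-t}{1+tu}\,dt,\qquad u\ge-1.$$
It is strictly convex, $f(0)=0$, and $f(u)/u^2$ is strictly decreasing. Hence
$$\lambda^2f(u)<f(\lambda u)<\lambda f(u)\qquad(u>0,\ 0<\lambda<1). \tag{2}$$

## 3 Trial distributions with rare spikes

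### 3.1 A test for negative complexity

**Lemma 2.** *Let $R$ be a finitely supported distribution on vectors $\xi$ with $\mathbf 1+\xi\in\mathcal M$. For independent $\xi,\xi'\sim R$, put $S_j=\mathbb E f(\langle\xi,\pi^j\xi'\rangle)$. If $kS_2>S_1$, then there is a consistent $Q$ with $\Sigma(Q)<0$ and with at most one more atom than $R$. If $R$ is invariant under permutations of the letters, so is $Q$.*

**Proof:** Let $\bar\xi$ be the mean of $R$. With probability $\varepsilon$ draw $\zeta$ from $R$ and call it a *spike*. Otherwise set $\zeta=-\varepsilon\bar\xi/(1-\varepsilon)$. For small $\varepsilon$, the law $Q$ of $\mathbf 1+\zeta$ is a consistent distribution on $\mathcal M$.

Take independent copies $\zeta_1,\dots,\zeta_{k+1}$. Since $\langle\pi\zeta_i,\mathbf 1\rangle=0$, the argument of $\Lambda$ in $V(Q)$ equals $1+X$, where
$$X=\sum_{|U|\ge2}\Big\langle\prod_{i\in U}\pi\zeta_i,\mathbf 1\Big\rangle .$$
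We have $\mathbb EX=0$, so $V(Q)=\mathbb Ef(X)$. We split this expectation according to the number of spikes.

- With no spike, $X=O(\varepsilon^2)$. The contribution is $O(\varepsilon^4)$.
- One spike occurs with probability $O(\varepsilon)$, and then $X=O(\varepsilon)$. The contribution is $O(\varepsilon^3)$.
- Two spikes $\xi,\xi'$ occur with probability $\binom{k+1}2\varepsilon^2+O(\varepsilon^3)$, and then $X=\langle\xi,\pi^2\xi'\rangle+O(\varepsilon)$.
- Three or more spikes occur with probability $O(\varepsilon^3)$, and $f(X)$ is bounded.

Thus $V(Q)=\binom{k+1}2\varepsilon^2S_2+o(\varepsilon^2)$. In the same way,
$$B(Q,Q)=\mathbb Ef(\langle\zeta_1,\pi\zeta_2\rangle)=\varepsilon^2S_1+o(\varepsilon^2).$$
Therefore $\Sigma(Q)=\frac{k+1}2\varepsilon^2(S_1-kS_2)+o(\varepsilon^2)$, which is negative for small $\varepsilon$. ∎

### 3.2 Channels with a positive eigenvalue

**Theorem 3.** *Let $\pi$ have a non-trivial eigenvalue $\lambda>0$. Suppose that either*

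*(a) $\pi$ also has a negative eigenvalue, or*

*(b) $k\lambda^2\ge1$.*

*Then some consistent two-point distribution $Q$ has $\Sigma(Q)<0$, for $\pi$ and for all channels sufficiently close to $\pi$.*

**Proof:** We apply Lemma 2 with $R$ a point mass at a small vector $\xi\perp\mathbf 1$. Let $v$ be a unit eigenvector for $\lambda$.

In case (a), let $w$ be a unit eigenvector with eigenvalue $-\lambda'<0$. Take $\xi$ to be a small non-zero multiple of $\sqrt{\lambda'}\,v+\sqrt\lambda\,w$. Then $\langle\xi,\pi\xi\rangle=0<\langle\xi,\pi^2\xi\rangle$, so $S_1=0<S_2$.

In case (b), take $\xi=sv$ with $s>0$ small. By (2),
$$kS_2=kf(\lambda^2s^2)>k\lambda^2f(\lambda s^2)\ge S_1 .$$

The claim about nearby channels follows from the continuity of $\Sigma$. ∎

If $\pi$ satisfies (a), so does $t\pi+(1-t)J$ for every $0<t<1$. Under this channel each edge forgets its input with probability $1-t$, so reconstruction is not solvable when $kt<1$. These channels are already counterexamples to Conjecture 1. The bipartite block model of [5] is an earlier instance of the obstruction caused by eigenvalues of both signs. Ferromagnetic channels have no negative eigenvalue, and they need a different argument.

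## 4 Application to the Potts model

The ferromagnetic Potts channel is $\pi_\lambda=\lambda I+(1-\lambda)J$ with $0<\lambda<1$. Put $n=q-1$. The strongest spike is $\xi=qe_1-\mathbf 1$, for which $\langle\xi,\xi\rangle=n$. By Lemma 2, a two-point distribution with negative complexity exists whenever
$$kf(n\lambda^2)>f(n\lambda). \tag{3}$$

For example, let $q=k=2$ and $\lambda=0.7$. Then $2f(0.49)>0.208$ and $f(0.7)<0.203$, so (3) holds. On the other hand $k\lambda^2=0.98$, so reconstruction is not solvable [2].

For general $q$ the reconstruction threshold is unknown. We compare (3) with the entropy criterion for non-reconstruction of Gu and Polyanskiy [7], which is a relative of an earlier criterion of Formentin and Külske [6]. Let
$$D(y)=\frac1q\sum_af(y_a-1),\qquad \kappa(\lambda)=\sup_{y\in\mathcal M\setminus\{\mathbf 1\}}\frac{D(\pi_\lambda y)}{D(y)} .$$
Here $D$ is the relative entropy with respect to the uniform distribution.

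**Lemma 4** ([7])**.** *If $k\kappa(\lambda)<1$, then reconstruction is not solvable.*

**Proof:** Let $y_\ell\in\mathcal M$ be the posterior of the root given generation $\ell$. The mutual information is $I_\ell=\mathbb ED(y_\ell)$. The posterior given the part of generation $\ell+1$ below one child has the law of $\pi_\lambda y_\ell$. The $k$ parts are conditionally independent given the root, so
$$I_{\ell+1}\le k\,\mathbb ED(\pi_\lambda y_\ell)\le k\kappa(\lambda)I_\ell. \qquad ∎$$

The next lemma shows that this criterion can still hold at the point where (3) becomes an equality.

**Lemma 5.** *Suppose that $1/k<\lambda<1/\sqrt k$, that $kf(n\lambda^2)=f(n\lambda)$, and that*
$$k\lambda-1<e\sum_{m\ge2}\frac{(1-k\lambda^m)\lambda^{m-1}}m. \tag{4}$$
*Then $k\kappa(\lambda')<1$ for all $\lambda'$ in a neighborhood of $\lambda$.*

**Proof:** Put $\varphi(u)=kf(\lambda u)-f(u)$ and $u_0=n\lambda$. Then $\varphi(0)=\varphi'(0)=\varphi(u_0)=0$, and
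$$\varphi''(u)=\frac{\lambda(k\lambda-1)u-(1-k\lambda^2)}{(1+\lambda u)(1+u)} .$$
So $\varphi$ is strictly concave from $-1$ up to some positive point, and convex after that point. It follows that $\varphi\le0$ on $[0,u_0]$.

For $u>0$ we have $(1+\lambda u)^k\ge1+k\lambda u\ge1+u$, and hence
$$u\varphi'(u)-\varphi(u)=(k\lambda-1)u-\log\frac{(1+\lambda u)^k}{1+u}\le(k\lambda-1)u .$$
This says that $(\varphi(u)/u)'\le(k\lambda-1)/u$. Integrating from $u_0$, and writing $\log_+=\max(\log,0)$, we obtain
$$\varphi(u)\le(k\lambda-1)\,u\log_+(u/u_0)\qquad(u>0). \tag{5}$$

Now let $y=\mathbf 1+\xi\in\mathcal M$ with $\xi\neq0$, and write the sum of the positive coordinates of $\xi$ as $ns$. There are at most $n$ negative coordinates. Each is at least $-1$ and their sum is $-ns$, so $0<s\le1$.

By concavity of $\varphi$ on $[-1,0]$, the negative coordinates contribute at most $n\varphi(-s)$ to $\sum_a\varphi(\xi_a)$. By (5), the positive coordinates contribute at most $(k\lambda-1)ns\log_+(s/\lambda)$. Expanding $\varphi(-s)$ in a power series gives
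$$\sum_a\varphi(\xi_a)\le ns\Big[(k\lambda-1)\log_+\frac s\lambda-\sum_{m\ge2}\frac{(1-k\lambda^m)s^{m-1}}{m(m-1)}\Big].$$

Every term of the series is positive, so the bracket is negative when $s\le\lambda$. When $s>\lambda$, the inequality $x\ge e\log x$ gives
$$s^{m-1}\ge e(m-1)\lambda^{m-1}\log(s/\lambda),$$
and the bracket is negative by (4). Thus $kD(\pi_\lambda y)<D(y)$ for all $y\ne\mathbf 1$.

The ratio $D(\pi_{\lambda'}y)/D(y)$ extends to a continuous function of $(\lambda',y)$ on $[0,1]\times\mathcal M$, with value $\lambda'^2$ at $y=\mathbf 1$. Since $k\lambda^2<1$, the lemma follows by compactness. ∎

**Theorem 6.** *In each of the following cases there is a non-empty open interval of $\lambda$ on which reconstruction for $\pi_\lambda$ is not solvable, although some consistent two-point distribution has $\Sigma<0$.*

1. *$k=2$ and $q\ge2$.*
2. *$k\ge2$ and $q\ge q_0(k)$.*
3. *$k\ge2$ and $q\in\{2,3,4\}$.*

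*For $q=3,4$ and every $k\ge2$, the conjecture also fails for trial distributions that are invariant under permutations of the letters.*

**Proof:** By (2), inequality (3) holds at $\lambda=1/\sqrt k$, and the reverse strict inequality holds at $\lambda=1/k$. Let $\lambda_0$ be the largest point of $(1/k,1/\sqrt k)$ at which equality holds. Then (3) holds on $(\lambda_0,1/\sqrt k]$. If $\lambda_0$ satisfies (4), then Lemmas 4 and 5 give non-solvability on an interval to the right of $\lambda_0$. So in the first two cases it suffices to verify (4) at $\lambda_0$.

*Case 1.* For $k=2$, multiply (4) by $\lambda$ and sum the series. The inequality becomes $\Theta(\lambda)>0$, where
$$\Theta(\lambda)=e\big[\log(1-\lambda)+2\log(1+\lambda)-\lambda+2\lambda^2\big]-\lambda(2\lambda-1).$$
On $[1/2,1/\sqrt2]$ we have
$$\Theta''(\lambda)=e\big[4-(1-\lambda)^{-2}-2(1+\lambda)^{-2}\big]-4<0 .$$
At the left endpoint, $\Theta(1/2)=e\log(9/8)>0$. At the right endpoint $\lambda=1/\sqrt2$,
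$$\Theta(\lambda)=(e-1)(1-\lambda)+e\log\tfrac{1+\lambda}2>0.29(e-1)-0.16e>0 .$$
By concavity, (4) holds on the whole interval.

*Case 2.* As $n\to\infty$, we have $f(n\lambda^2)/f(n\lambda)\to\lambda$ uniformly on $[1/k,1]$. Hence $\lambda_0\to1/k$. Inequality (4) holds near $1/k$, because at that point its left side vanishes and its right side is positive.

*Case 3.* By Theorem 3(b), negative complexity persists for $\lambda$ slightly below $1/\sqrt k$. For $0<\lambda\le1/\sqrt k$, reconstruction on the $k$-ary tree is not solvable when $q=2$ [2], when $q=3$ [14], and when $q=4$ [15].

For the last assertion, let $R$ be uniform on the $q$ vectors $s(qe_a-\mathbf 1)$. Then $S_j=C(\lambda^js^2)$, where
$$C(u)=\frac{f(nu)+nf(-u)}q=\frac n2u^2-\frac{n(n-1)}6u^3+O(u^4).$$
At $k\lambda^2=1$ this gives
$$kS_2-S_1=\tfrac16n(n-1)(\lambda^3-\lambda^4)s^6+O(s^8),$$
which is positive for $q\ge3$ and small $s$. Lemma 2 gives a permutation-invariant $Q$ with $\Sigma(Q)<0$, and we conclude as in Case 3. ∎

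Cases 1 and 2 are self-contained. The preprints [14, 15] are used only for $q=3,4$ in Case 3 and in the last assertion. We do not decide whether the conjecture holds for fixed $q\ge5$ and large $k$.

## 5 Application to the two-community block model

We follow the setting of [5]. Each of $N$ vertices has an independent label $\sigma\in\{\pm1\}$, equal to $+1$ with probability $p\in(0,1)$. Two vertices are joined with probability $(c+\Delta\sigma\sigma')/N$. The model is *assortative* if $0<\Delta<c$. We assume this and put $\theta=\Delta/c$.

Let $h$ be a finite measure on $[-1,1]$. Given a label $\sigma$, let $\Pi$ be a Poisson process of intensity $(c+\Delta\sigma x)h(dx)$. Let $\Gamma(h)$ be the law of the posterior mean $\mathbb E[\sigma\mid\Pi]$, and put
$$\psi(h)=-c\,h([-1,1])+\mathbb E\log\mathbb E_\tau\Big[e^{-\Delta\tau\int x\,dh}\prod_{x\in\Pi}(c+\Delta\tau x)\Big],$$
where $\tau$ is an independent label.

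Let $\mathcal M_p$ be the set of probability measures on $[-1,1]$ with mean $2p-1$. For $t>0$, a finite measure $\mu$ describing side information, and $\nu\in\mathcal M_p$, define
$$\mathcal P_{t,\mu}(\nu)=\psi(\mu+t\nu)-\frac t2\iint g(xx')\,\nu(dx)\nu(dx'),$$
where $g(z)=(c+\Delta z)(\log(c+\Delta z)-1)$. A *fixed point* is a measure $\nu\in\mathcal M_p$ with $\nu=\Gamma(\mu+t\nu)$.

Let $\bar F_N(t,\mu)$ be the enriched free energy of [5]. At $(t,\mu)=(1,0)$ it equals an explicit constant minus the mutual information per vertex, up to a vanishing error. We use two results of [5].

- If $\bar F_N$ converges pointwise, then its limit at $(t,\mu)$ equals $\mathcal P_{t,\mu}(\nu)$ for some fixed point $\nu$ [5, Theorem 1.1].
- For all sufficiently small $t$, the limit exists and equals $\mathcal P_{t,\mu}(\nu)$ at the unique fixed point [5, Proposition 1.3].

For $\Delta\le0$ one has the formula
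$$\lim_N\bar F_N(t,\mu)=\sup_{\nu\in\mathcal M_p}\mathcal P_{t,\mu}(\nu) \tag{6}$$
by [5, Proposition 1.4]. The question left open in [5] is whether (6) extends to $\Delta>0$.

**Theorem 7.** *Let $0<\Delta<c$ and $t>0$.*

*(a) Every maximizer of $\mathcal P_{t,\mu}$ on $\mathcal M_p$ has finite support.*

*(b) Every fixed point $\nu$ has infinite support, unless $p=1/2$, $\mu$ is concentrated at $0$, and $\nu=\delta_0$.*

*(c) In that exceptional case, $\delta_0$ is not a maximizer if $tc>f(\theta)/f(\theta^2)$.*

**Proof:** We first compute a second variation. Let $\alpha$ be a finite signed measure on $[-1,1]$ with moments $a_m=\int x^m\,d\alpha$, and suppose $a_0=a_1=0$. Let $\nu_s=\nu+s\alpha$ belong to $\mathcal M_p$ for small $s\ge0$, and put $h_s=\mu+t\nu_s$. The mass and first moment of $h_s$ do not depend on $s$.

Relative to a Poisson process of intensity $ch_s$, the law of $\Pi$ has density
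$$L(\Pi)=\mathbb E_\tau\Big[e^{-\Delta\tau\int x\,dh_0}\prod_{x\in\Pi}(1+\theta\tau x)\Big].$$
Consequently, up to a term independent of $s$,
$$\psi(h_s)=e^{-ch_0([-1,1])}\sum_{j\ge0}\frac{c^j}{j!}\int\Lambda\big(L(x_1,\dots,x_j)\big)\,dh_s^{\otimes j}.$$
The $j$th integrand is bounded by an exponential in $j$, so the series can be differentiated term by term.

Adding two points $x,x'$ to $\Pi$ multiplies $L$ by
$$Z=1+\theta\eta(x+x')+\theta^2xx',$$
where $\eta$ is the posterior mean given $\Pi$. We have $\Lambda(LZ)=L\Lambda(Z)+Z\Lambda(L)$, and the last term integrates to zero against $\alpha\otimes\alpha$. Moreover, $g(z)-c\Lambda(1+\theta z)$ is affine. Hence
$$\frac{d^2}{ds^2}\mathcal P_{t,\mu}(\nu_s)\Big|_{s=0}=(ct)^2K(a)-ct\,A(a), \tag{7}$$
where, with $\eta\sim\Gamma(h_0)$,
$$K(a)=\mathbb E\iint\Lambda(Z)\,d\alpha\,d\alpha,\qquad A(a)=\iint\Lambda(1+\theta xx')\,d\alpha\,d\alpha=\sum_{m\ge2}\frac{(-\theta)^ma_m^2}{m(m-1)} .$$

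*(a)* For $\eta\in[-1,1]$ and complex $w,w'$ in the open unit disk,
$$|1+\eta w|^2-|\eta+w|^2=(1-\eta^2)(1-|w|^2)\ge0 .$$
It follows that
$$|1+\eta(w+w')+ww'|\ge|1+\eta w|\,(1-|w'|)>0 .$$
So $\Lambda(1+\eta(w+w')+ww')$ is analytic on the bidisk. It is bounded on smaller bidisks, uniformly in $\eta$. Fix $r$ with $\sqrt\theta<r<1$. Cauchy's estimates give
$$K(a)=\sum_{i,j}c_{ij}\theta^{i+j}a_ia_j,\qquad|c_{ij}|\le Cr^{-i-j}.$$

Let $H$ be the Hilbert space of real sequences with $\sum_m\theta^ma_m^2<\infty$. The form $A$ is continuous on $H$. So is $K$, by the Cauchy–Schwarz inequality and $\theta<r^2$.

Let $e_m$ be the $m$th coordinate sequence. For odd $m\ge3$,
$$-A(e_m)=\frac{\theta^m}{m(m-1)},\qquad |K(e_m)|\le C(\theta^2/r^2)^m .$$
Since $\theta^2/r^2<\theta$, the right side of (7) is positive at $e_m$ for all large odd $m$.

Suppose that $\nu$ has infinite support. We claim that the moment sequences of the measures $\alpha=\phi\nu$, with $\phi$ bounded, are dense in $H$. Indeed, if $b\in H$ is orthogonal to all of them, then $\sum_m\theta^mb_mx^m$ vanishes on the support of $\nu$. This series converges for $|x|<\theta^{-1/2}$, and $\theta^{-1/2}>1$, so $b=0$.

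The intersection of a dense subspace with a closed subspace of finite codimension is dense in the latter. We can therefore choose $\alpha=\phi\nu$ with $a_0=a_1=0$ and with (7) positive. The measure $\nu+s\alpha$ lies in $\mathcal M_p$ for small $s$ of either sign, so $\nu$ is not a maximizer.

*(b)* Suppose that $h=\mu+t\nu$ is not concentrated at $0$. Choose a closed interval $I$ with $0\notin I$ and $h(I)>0$. For every $j$, with positive probability $\Pi$ consists of exactly $j$ points, all in $I$. On this event the posterior log-odds of $\sigma$ is finite, and its absolute value tends to infinity with $j$. Hence $\nu=\Gamma(h)$ has infinite support. If instead $h$ is concentrated at $0$, then $\nu=\delta_0$, which forces $p=1/2$.

*(c)* Here $\eta=0$, so $Z=1+\theta^2xx'$. Take
$$\alpha=\varepsilon\delta_1+(1-\varepsilon)\delta_{-\varepsilon/(1-\varepsilon)}-\delta_0 .$$
The first derivative of $\mathcal P_{t,\mu}(\nu_s)$ at $s=0$ vanishes. Indeed, adding one point to $\Pi$ does not change $L$, and $g(xx')$ is constant when $x=0$. As in Lemma 2, the expression (7) equals
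$$ct\,\varepsilon^2\big[ct\,f(\theta^2)-f(\theta)\big]+o(\varepsilon^2),$$
which is positive for small $\varepsilon$. ∎

**Corollary 8.** *Formula (6) is false for every $p\in(0,1)$ and every $0<\Delta<c$. More precisely, suppose that $p\neq1/2$ or that $\mu$ is not concentrated at $0$. Then*
$$\lim_N\bar F_N(t,\mu)<\sup_{\nu\in\mathcal M_p}\mathcal P_{t,\mu}(\nu)$$
*for all sufficiently small $t>0$. If $\bar F_N$ converges pointwise, this inequality holds for all $t>0$, and it also holds for $p=1/2$ and $\mu=0$ whenever $tc>f(\theta)/f(\theta^2)$.*

**Proof:** In each case the results quoted from [5] identify the limit with the value of $\mathcal P_{t,\mu}$ at a fixed point. By Theorem 7, no fixed point is a maximizer. ∎

By (2), $f(\theta)/f(\theta^2)<\theta^{-2}$. So in the balanced model the failure begins strictly before the Kesten–Stigum point $tc\theta^2=1$.

## 6 A principle that holds for all channels

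We return to the setting of Section 2. For a signed measure $\alpha$ on $\mathcal M$, write $\alpha\succeq0$ if $\int F\,d\alpha\ge0$ for every continuous convex $F$. Write $Q\preceq Q'$ if $Q'-Q\succeq0$. Let $P$ be the uniform distribution on the vertices of $\mathcal M$. Every consistent $Q$ satisfies $\delta_{\mathbf 1}\preceq Q\preceq P$. A monotone sequence of distributions converges weakly, since every polynomial is a difference of convex functions on $\mathcal M$.

For finitely supported $Q$, the relation $TQ\preceq Q$ means that $Q$ is a survey of $TQ$ in the sense of [1]. This can be checked by linear programming.

### 6.1 Properties of the convex order

The first part of the next lemma is the survey property of [1], stated for arbitrary supports.

**Lemma 9.** *(a) If $Q\preceq Q'$, then $TQ\preceq TQ'$.*

*(b) If $\alpha,\beta\succeq0$, then $B(\alpha,\beta)\ge0$.*

**Proof:** (a) For convex $F$, the function $Y\mapsto ZF(Y/Z)$ in (1) is convex, and $Y$ is linear in each $y_i$. Replace the $k$ copies of $Q$ by $Q'$ one at a time.

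(b) Let $F(y)=\int\Lambda(\langle y,\pi y'\rangle)\beta(dy')$. At an interior point $y$, the second derivative of $F$ in direction $v$ is
$$\int\frac{\langle v,\pi y'\rangle^2}{\langle y,\pi y'\rangle}\,\beta(dy').$$
The integrand is convex in $y'$, so this integral is non-negative. Thus $F$ is convex, and $B(\alpha,\beta)=\int F\,d\alpha\ge0$. ∎

**Lemma 10.** *For consistent $Q$ and $Q'$, put $Q^s=(1-s)Q+sQ'$. Then*
$$\frac d{ds}\Sigma(Q^s)=(k+1)\,B(Q'-Q,\;Q^s-TQ^s).$$

**Proof:** This is the computation behind [11, Proposition 2]. With $Y$ and $Z$ as in (1), put $u=\langle Y/Z,\pi y_{k+1}\rangle$. The integrand of $V$ is $\Lambda(Zu)=Z\Lambda(u)+u\Lambda(Z)$. The last term is linear in $y_{k+1}$, so it integrates to zero against $Q'-Q$. By symmetry among the $k+1$ variables,
$$\frac d{ds}V(Q^s)=(k+1)B(Q'-Q,TQ^s).$$
The derivative of the edge term is $(k+1)B(Q'-Q,Q^s)$. ∎

### 6.2 Using surveys to certify reconstruction

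Let $\Sigma_*$ be the minimum of $\Sigma$ over the fixed points of $T$. It is attained, by compactness. The proof below uses the descent of a potential along monotone iterations. That idea is familiar from the analysis of codes on symmetric channels [9, 10].

**Theorem 11.** *(a) If $Q$ is consistent and $TQ\preceq Q$, then $\Sigma(Q)\ge\Sigma_*$. In particular, if such a $Q$ has $\Sigma(Q)<0$, then reconstruction is solvable.*

*(b) If all entries of $\pi$ are positive, then*
$$\Sigma_*=\inf\{\Sigma(Q):Q\text{ is consistent and finitely supported, and }TQ\preceq Q\}.$$

**Proof:** (a) By Lemma 9(a), the sequence $Q_j=T^jQ$ decreases to a fixed point. On the segment $Q^s$ from $Q_j$ to $Q_{j+1}$ we have $TQ^s\preceq Q_{j+1}\preceq Q^s$. Lemmas 9(b) and 10 then give $\Sigma(Q_{j+1})\le\Sigma(Q_j)$. So the limiting fixed point has complexity at most $\Sigma(Q)$. If $\Sigma(Q)<0$, this fixed point is non-trivial.

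(b) Let $Q_0$ be a fixed point with $\Sigma(Q_0)=\Sigma_*$, and let $0<\varepsilon<1$. The sequence
$$Q_{j+1}=(1-\varepsilon)TQ_j+\varepsilon P$$
increases to a limit $Q_\infty$, which satisfies $Q_\infty=(1-\varepsilon)TQ_\infty+\varepsilon P$. On the segment from $Q_j$ to $Q_{j+1}$,
$$Q^s-TQ^s\preceq Q_{j+1}-TQ_j\preceq\varepsilon(P-\delta_{\mathbf 1}).$$
Apply Lemmas 9(b) and 10, and sum over $j$. This gives
$$\Sigma(Q_\infty)-\Sigma_*\le(k+1)\varepsilon\,B(Q_\infty-Q_0,P-\delta_{\mathbf 1})\le(k+1)\varepsilon\,B(P,P). \tag{8}$$

Now take a triangulation of $\mathcal M$ with mesh $\rho$. Form $R_\rho$ from $Q_\infty$ by splitting each point among the vertices of its cell, with barycentric weights. Then $R_\rho$ is consistent and finitely supported, $Q_\infty\preceq R_\rho$, and $R_\rho\to Q_\infty$ as $\rho\to0$. We claim that $TR_\rho\preceq Q_\infty$ for small $\rho$.

Let $F$ be continuous and convex. After subtracting an affine function, we may assume $F\ge0$ and $F(\mathbf 1)=0$. Put $M=\int F\,dP$, so that $0\le F\le qM$. Every distribution in the range of $T$ is supported on
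$$\mathcal K=\{y\in\mathcal M:\min_ay_a\ge\gamma\},\qquad\gamma=(\min_{a,b}\pi_{ab})^k .$$
Writing the points of $\mathcal K$ as $(1-\gamma)y'+\gamma\mathbf 1$ with $y'\in\mathcal M$ shows that $\int F\,d(TQ_\infty)\le(1-\gamma)M$. Therefore
$$\int F\,d(Q_\infty-TQ_\infty)=\varepsilon\int F\,d(P-TQ_\infty)\ge\varepsilon\gamma M .$$

On the other hand, $F$ is $CM$-Lipschitz on $\mathcal K$, where $C$ depends only on $q$ and $\gamma$. Also, $TR_\rho\to TQ_\infty$ in Wasserstein distance. So for small $\rho$, and for all such $F$ simultaneously,
$$\int F\,d(TR_\rho-TQ_\infty)\le\varepsilon\gamma M .$$
This proves the claim, and hence $TR_\rho\preceq R_\rho$. Letting $\rho\to0$ and then $\varepsilon\to0$, we see from (8) that the infimum is at most $\Sigma_*$. The reverse inequality is part (a). ∎

## References

[1] N. Bhatnagar and E. Maneva, *A computational method for bounding the probability of reconstruction on trees*, SIAM J. Discrete Math., 25 (2011).

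[2] P. M. Bleher, J. Ruiz, and V. A. Zagrebnov, *On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice*, J. Stat. Phys., 79 (1995).

[3] A. Coja-Oghlan, F. Krzakala, W. Perkins, and L. Zdeborová, *Information-theoretic thresholds from the cavity method*, Adv. Math., 333 (2018).

[4] T. Dominguez and J.-C. Mourrat, *Mutual information for the sparse stochastic block model*, arXiv:2209.04513.

[5] T. Dominguez and J.-C. Mourrat, *Critical point representation of the mutual information in the sparse stochastic block model*, arXiv:2406.15233.

[6] M. Formentin and C. Külske, *A symmetric entropy bound on the non-reconstruction regime of Markov chains on Galton–Watson trees*, Electron. Commun. Probab., 14 (2009).

[7] Y. Gu and Y. Polyanskiy, *Non-linear log-Sobolev inequalities for the Potts semigroup and applications to reconstruction problems*, Comm. Math. Phys., 404 (2023).

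[8] H. Kesten and B. P. Stigum, *Additional limit theorems for indecomposable multidimensional Galton–Watson processes*, Ann. Math. Statist., 37 (1966).

[9] S. Kumar, A. J. Young, N. Macris, and H. D. Pfister, *Threshold saturation for spatially-coupled LDPC and LDGM codes on BMS channels*, arXiv:1309.7543.

[10] J. Lyu and G. He, *SC-LDPC codes over $\mathbb F_q$: minimum distance, decoding analysis and threshold saturation*, arXiv:2512.24232.

[11] M. Mézard and A. Montanari, *Reconstruction on trees and spin glass transition*, J. Stat. Phys., 124 (2006), pp. 1317–1350.

[12] E. Mossel, *Reconstruction on trees: beating the second eigenvalue*, Ann. Appl. Probab., 11 (2001).

[13] E. Mossel, A. Sly, and Y. Sohn, *Exact phase transitions for stochastic block models and reconstruction on trees*, in Proceedings of STOC, 2023.

[14] OpenAI, *The exact reconstruction threshold for the three-state symmetric channel*, preprint, github.com/openai/math, 2026.

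[15] OpenAI, *The reconstruction threshold for the ferromagnetic four-state Potts model*, preprint, github.com/openai/math, 2026.

[16] A. Sly, *Reconstruction for the Potts model*, Ann. Probab., 39 (2011), pp. 1365–1406.
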